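\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,mathrsfs}
\numberwithin{equation}{section}

\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemm}[theo]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}
\newtheorem{exam}[theo]{Example}
\newtheorem{say}[theo]{}

\newcommand{\sO}{\mathscr O}
\newcommand{\sP}{\mathscr P}
\newcommand{\cA}{\mathcal A}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cT}{\mathcal T}
\newcommand{\cV}{\mathcal V}
\newcommand{\wV}{\widetilde{\mathcal V}}
\newcommand{\fD}{\mathfrak D}
\newcommand{\fE}{\mathfrak E}
\newcommand{\fM}{\mathfrak M}
\newcommand{\wfM}{\widetilde{\mathfrak M}}
\newcommand{\kk}{\mathbf k}
\newcommand{\bA}{\mathbb A}
\newcommand{\PP}{\mathbb P}
\newcommand{\Pn}{\mathbb P^n}
\newcommand{\MPd}{\overline M_1(\Pn,d)}
\newcommand{\wMPd}{\widetilde M_1(\Pn,d)}
\newcommand{\lra}{\longrightarrow}
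\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\Hom}{Hom}

\title[A Short Proof of the Desingularization of $\MPd$]
{Genus-One Stable Maps, Cuts, and a Short Proof of the Desingularization Theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Vakil--Zinger and Hu--Li on the
modular blowup of the space of genus one stable maps to $\Pn$: its
irreducible components are smooth and cross normally, and the natural
direct image sheaves are locally free on each of them. The proof consists
of a count of multiplicities along the exceptional divisors and a
computation of the divisor of the regular differential.
\end{abstract}

\maketitle

\section{Introduction}

Let $\MPd$ denote the stack of stable maps of genus one and degree $d$ to
$\Pn$. In general it is reducible and singular, because of the maps that
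contract a subcurve of genus one. Using analytic methods, Vakil and Zinger
\cite{VZ0,VZ} resolved its primary component by a sequence of blowups,
after which the direct images of $\sO_{\Pn}(r)$ become vector bundles.
Hu and Li \cite{HL} performed these blowups on a smooth stack of weighted
curves. They proved algebraically that the whole of the resulting stack
$\wMPd$ has normal crossing singularities, and that the direct images are
locally free on every component.

The purpose of this note is to give a shorter proof of the theorem of Hu
and Li. We treat the same blowup and all of its components, and we arrive
at the same local equations.

The proof has two steps, and both concern one ideal. Near a weighted curve,
let $\zeta_q$ be the parameter that smooths the node $q$. For a component
$A$ of positive weight, let $\zeta_A$ be the product of the $\zeta_q$ along
the path from $A$ to the genus one core. These monomials generate an
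ideal $I$.

First we show that $I$ becomes the ideal of the exceptional divisor. The
branches of the blowup centers correspond to \emph{cuts}, the minimal sets
of nodes that meet all the paths. A cut meets each path once, so each
$\zeta_A$ vanishes to order one on each exceptional divisor. The remaining
factors of the $\zeta_A$ have no common zero. Such a zero would lie on the
proper transforms of $(\zeta_q=0)$ for all $q$ in some cut, and the blowup
belonging to that cut has separated them.

Then we show that $I$ controls the direct images. Along $A$, the regular
differential of the family is $\zeta_A$ times a local generator. By duality,
the first direct image of $\sO_{\Pn}(r)$ is the pullback of $\sO/I$ for
$r\ge1$. The local equations and the local freeness follow by a change of
basis.

The blowup, the charts defined by a hyperplane section, the monomials
$\zeta_A$, and the plan of deducing the equations from the direct image are
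taken from \cite{HL}; analogous equations are due to Zinger \cite{Z}.
In \cite{HL} the monomials are found by twisting with two auxiliary
sections, splitting a direct image into line bundles, and testing on
one-parameter families. The equations are then followed through the affine
charts of every blowup by operations on weighted trees. Hu, Li and Niu
\cite[\S3]{HLN} developed this into a theory of locally tree-compatible
blowups; our cuts are their traverse sections. Hu and Niu \cite{HN1,HN2}
rebuilt the blowup as a moduli of curves with twisted fields, on which
locally one of the monomials divides the others. Ranganathan, Santos-Parker
and Wise \cite{RSW} proved the smoothness of the primary component without
local equations, using logarithmic curves, contractions to elliptic
singularities, and a comparison with the blowup. The modifications of
\cite{HL2,CMMP} resolve the direct images in all genera, but need not be
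smooth.

The present argument needs no new moduli problem, no operations on trees,
and no description of the charts of the iterated blowup. Two of its
ingredients are familiar from elsewhere. That earlier blowups separate the
branches of later centers is the usual mechanism of wonderful models
\cite{DP}, and is also at work in \cite{VZ}. The divisor of the differential
is the classical computation that compares $\psi$ and $\lambda$ classes in
genus one, and pairing with the differential already describes the
obstruction in \cite{Z,VZ}.

The theorems are stated in \S2. The two steps occupy \S3 and \S4, and we
combine them in \S5.

We work over an algebraically closed field $\kk$ of any characteristic,
with schemes of finite type over $\kk$, and we fix $n,d\ge1$. A finite
family of effective divisors on a smooth scheme is \emph{transversal} if,
at each closed point, the equations of the members through that point are
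part of a system of local coordinates. Members may be empty or disconnected.

\section{The Desingularization of $\MPd$}

\subsection{Weighted curves and their blowups}

\begin{say}
A \emph{weighted curve} is a connected proper nodal curve of arithmetic
genus one with a non-negative integer on each irreducible component. It is
\emph{stable} if each smooth rational component of weight zero contains at
least three nodes. In families, weights add when nodes are smoothed. Stable
weighted curves of total weight $d$ form an Artin stack $\fM$, \'etale over
the stack of nodal curves of genus one. Taking the degree on each component
defines a morphism $\MPd\to\fM$.

The \emph{core} of a weighted curve is its smallest subcurve of arithmetic
genus one, and it is \emph{ghost} if its total weight is zero. Let
$\Theta_k\subset\fM$ be the reduced closure of the locus of curves that
consist of a ghost core with exactly $k$ trees of rational curves attached.
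\end{say}

\begin{say}
Put $\fM_{[0]}=\fM$. For $k=1,\dots,d$, let $\fM_{[k]}$ be the blowup of
$\fM_{[k-1]}$ along the proper transform of $\Theta_k$. Since $\Theta_1$ is
a divisor, the first blowup is an isomorphism; we regard $\Theta_1$ as its
exceptional divisor. Set
\[
\wfM=\fM_{[d]},\qquad \wMPd=\MPd\times_{\fM}\wfM,
\]
and let $\fE_k\subset\wfM$ be the pullback of the $k$-th exceptional
divisor. The \emph{primary component} $\wMPd_0$ is the closure of the locus
of maps with smooth domain. It is empty when $d=1$.
\end{say}

The next two theorems are the main results of \cite{HL}. For the primary
component they are due to Vakil and Zinger \cite{VZ}.

\begin{theo}\label{thm:nc}
The stack $\wMPd$ has normal crossing singularities: it is covered by smooth
charts that admit smooth morphisms to the schemes
\[
(z_1\cdots z_mw_1=\cdots=z_1\cdots z_mw_n=0)\subset\bA^{m+n},
\qquad 0\le m\le d.
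\]
Its irreducible components are smooth. They are $\wMPd_0$ and one component
$\wMPd_\mu$ for each partition $\mu$ of $d$. If the characteristic of $\kk$
is zero or greater than $d$, then $\wMPd$ is a Deligne--Mumford stack.
\end{theo}

\begin{theo}\label{thm:free}
Let $\mu$ be $0$ or a partition of $d$, and let
$(\tilde\pi_\mu,\tilde f_\mu)$ be the universal curve and map over
$\wMPd_\mu$. For $r\ge1$, the sheaf
$\tilde\pi_{\mu*}\tilde f_\mu^*\sO_{\Pn}(r)$ is locally free, of rank $rd$
if $\mu=0$ and of rank $rd+1$ if $\mu\ne0$.
\end{theo}

For $r=0$ the direct image is the structure sheaf, so it has rank one on
every component. The condition on the characteristic is not stated in
\cite{HL}. It concerns only the Deligne--Mumford property, for which it is
necessary; see \ref{charp}.

\subsection{Local equations}

\begin{say}\label{U}
Let $\fD$ be the stack of pairs $(C,D)$, where $D$ is an effective divisor
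in the smooth locus of $C$ whose degrees on the components make $C$ a point
of $\fM$. The divisor need not be reduced. The morphism $\fD\to\fM$ is
smooth, since $\fD$ is open in the relative Hilbert scheme of $d$ points on
the smooth locus of the universal curve.

Choose homogeneous coordinates $x_0,\dots,x_n$ on $\Pn$. Let $U\subset\MPd$
be the open substack of maps $u:C\to\Pn$ for which $D=(u^*x_0=0)$ is finite
and avoids the nodes. Sending $u$ to $(C,D)$ defines a morphism $U\to\fD$
over $\fM$. As the coordinates vary, the substacks $U$ cover $\MPd$.

For a scheme $\cV$ smooth over $\fM$, we write $\wV=\cV\times_\fM\wfM$, and
we let $E_k\subset\wV$ be the pullback of $\fE_k$. To \emph{shrink} $\cV$
about a closed point $0$ is to replace it by a connected \'etale
neighborhood of $0$.
\end{say}

\begin{theo}\label{thm:eq}
Let $\cV\to\fD$ be a smooth chart and $0\in\cV$ a closed point. After
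shrinking $\cV$, the scheme $\wV$ is smooth and $E_1,\dots,E_d$ are
transversal. Moreover, $\wV$ is covered by open sets $Y$ on which each $E_k$
has an equation $\xi_k$, and for which $U\times_\fD Y$ is isomorphic over
$Y$ to an open subscheme of
\[
(\xi_1\cdots\xi_d\,w_1=\cdots=\xi_1\cdots\xi_d\,w_n=0)
\subset Y\times\bA^n\times\bA^{nd}.
\]
Here $w_1,\dots,w_n$ are the coordinates of $\bA^n$.
\end{theo}

\section{Combinatorics of Cuts}

In this section we define the ideal $I$ and compute its pullback to the
blowup.

\subsection{Paths and cuts}

\begin{say}\label{chart}
Let $\cV\to\fM$ be a smooth morphism from a scheme, with family of curves
$\rho:\cC\to\cV$. Let $C$ be the fiber over a closed point $0$, and let $N$
be its set of nodes. We use the deformation theory of nodal curves
(cf.\ \cite[\S1]{DM}) in the following standard form. After shrinking
$\cV$, there are transversal divisors $H_q=(\zeta_q=0)$ through $0$, for
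$q\in N$, with two properties.
\begin{itemize}
\item The nodes of the fibers form disjoint sections of $\rho$ over the
$H_q$, along which $\cC$ is \'etale locally $xy=\zeta_q$. In particular,
$\cC$ is smooth over $\kk$.
\item The weighted dual graph of $\cC_v$ is obtained from that of $C$ by
contracting the edges outside $N_v=\{q\mid v\in H_q\}$.
\end{itemize}
For $S\subset N$ we write $H_S=\bigcap_{q\in S}H_q$.
\end{say}

\begin{say}
A separating node $q$ divides $C$ into a curve of genus one and a curve of
genus zero. The latter is the \emph{tail} $T_q$. Let $W$ be the set of
components of $C$ of positive weight. For $A\in W$, put
\[
P_A=\{q\text{ separating}\mid A\subset T_q\},\qquad
\zeta_A=\prod_{q\in P_A}\zeta_q,
\]
and let
\[
I=(\zeta_A\mid A\in W)\subset\sO_\cV .
\]
\end{say}

\begin{defi}
The sets $P_A$, $A\in W$, are the \emph{paths} of $C$. A \emph{cut} is a
subset of $N$ that meets every path and is minimal with this property.
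\end{defi}

If the core of $C$ is not ghost, then some path is empty, there are no cuts,
and $I=\sO_\cV$.

\begin{lemm}\label{cuts}
Cuts have the following properties.
\begin{enumerate}
\item A cut meets each path exactly once, and has between $1$ and $d$
elements.
\item The union of two distinct cuts of size $k$ contains a cut of size less
than $k$.
\item The preimage of $\Theta_k$ in $\cV$ is the reduced union of the $H_S$
over the cuts $S$ of size $k$.
\end{enumerate}
\end{lemm}

\begin{proof}
For a separating node $q$, let $W_q=\{A\in W\mid A\subset T_q\}$. This set
is nonempty, because an outermost component of a tail has positive weight by
stability. Any two tails are disjoint or nested. If $T_q\subsetneq T_{q'}$,
then by stability the component of $T_{q'}$ through $q'$ either has positive
weight or carries a tail inside $T_{q'}$ disjoint from $T_q$. In both cases
$W_q\subsetneq W_{q'}$. Thus the sets $W_q$ are distinct, and any two are
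disjoint or nested.

A set $S$ of separating nodes meets every path exactly when the $W_q$,
$q\in S$, cover $W$. Hence $S$ is a cut exactly when they partition $W$.
Since $1\le|W|\le d$, this gives (1). Given two distinct such partitions
into $k$ blocks, the maximal sets among all their blocks form a third. It is
coarser than both, hence strictly coarser than one of them. This gives (2).

The core of $\cC_v$ is ghost exactly when $N_v$ meets every path. The trees
attached to it then correspond to the maximal tails $T_q$ with $q\in N_v$,
and these nodes form a cut. So the locus where $\cC_v$ has a ghost core with
$k$ trees lies in the union of the $H_S$ over the cuts of size $k$. It also
contains the dense open subset $\{v\mid N_v=S\}$ of each such $H_S$. Reduced
closures commute with smooth pullback, and (3) follows.
\end{proof}

\subsection{The pullback of the ideal}

\begin{say}\label{oneblowup}
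We recall the blowup of a coordinate subspace. Let $\{F_i\}$ be a
transversal family on a smooth scheme, and blow up $\bigcap_{i\in S}F_i$ for
a nonempty set $S$ of indices. Let $E$ be the exceptional divisor and $F_i'$
the proper transform of $F_i$. The usual coordinates $z_j=z_iz_j'$, for
$j\in S\setminus\{i\}$, show the following.
\begin{itemize}
\item The blowup is smooth, and $E$ and the $F_i'$ are transversal.
\item The pullback of $F_i$ is $F_i'+E$ if $i\in S$, and is $F_i'$ otherwise.
\item The intersection $\bigcap_{i\in S}F_i'$ is empty.
\end{itemize}
Also, the proper transform of any intersection of the $F_i$ is the
corresponding intersection of the $F_i'$, because the latter is smooth and
has no component inside $E$.
\end{say}

\begin{prop}\label{principal}
The scheme $\wV$ is smooth, the divisors $E_1,\dots,E_d$ together with the
proper transforms $\widetilde H_q$ of the $H_q$ are transversal, and
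\[
I\cdot\sO_{\wV}=\sO_{\wV}(-E_1-\cdots-E_d).
\]
\end{prop}

\begin{proof}
Blowups commute with smooth base change. Let
$\cV_{[k]}=\cV\times_\fM\fM_{[k]}$, and let $H^k_q$ and $H^k_S$ be the proper
transforms of $H_q$ and $H_S$ in it. We keep the name of an exceptional
divisor for its pullbacks. We claim that for $0\le k\le d$:
\begin{enumerate}
\item[(a)] $\cV_{[k]}$ is smooth, and $E_1,\dots,E_k$ and the $H^k_q$ are
transversal;
\item[(b)] for each cut $S$ we have $H^k_S=\bigcap_{q\in S}H^k_q$, and this
is empty if $|S|\le k$;
\item[(c)] for $j\le k$, the divisor $E_j$ is a disjoint union of divisors
$E_S$ indexed by the cuts of size $j$, and
\begin{equation}\label{divq}
\dv(\zeta_q)=H^k_q+\sum_{S\ni q,\ |S|\le k}E_S .
\end{equation}
\end{enumerate}
This is clear for $k=0$. Assume it for $k-1$. By Lemma \ref{cuts}(3), the
next center is the union of the $H^{k-1}_S$ over the cuts of size $k$. By
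Lemma \ref{cuts}(2) and (b), these are pairwise disjoint. So
\ref{oneblowup} applies near each of them, and gives the claim for $k$.

Now take $k=d$ and sum \eqref{divq} over a path. By Lemma \ref{cuts}(1),
every cut occurs exactly once, so
\[
\dv(\zeta_A)=E_1+\cdots+E_d+R_A,\qquad
R_A=\sum_{q\in P_A}\widetilde H_q .
\]
Suppose that a point $y$ lies on every $R_A$. Then
$\{q\mid y\in\widetilde H_q\}$ meets every path, so it contains a cut. This
contradicts (b). Thus at each point an equation of $E_1+\cdots+E_d$ divides
all the $\zeta_A$, and equals one of them up to a unit.
\end{proof}

\begin{exam}
Suppose that the paths are $\{a\}$, $\{b,c\}$ and $\{b,c'\}$. The cuts are
$\{a,b\}$ and $\{a,c,c'\}$. For suitable local equations $\xi_k$ of $E_k$
and $h_q$ of $\widetilde H_q$,
\[
(\zeta_a,\ \zeta_b\zeta_c,\ \zeta_b\zeta_{c'})
=\xi_2\xi_3\,(h_a,\ h_bh_c,\ h_bh_{c'}).
\]
At a common zero of the last three functions we would have $h_a=h_b=0$ or
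$h_a=h_c=h_{c'}=0$. The two blowups have removed these loci.
\end{exam}

\section{The Differential and the Direct Image Sheaf}

We keep the notation of \ref{chart}. A subscript $T$ denotes base change
along a morphism $T\to\cV$.

\subsection{The divisor of the differential}

\begin{say}
Let $\omega$ be the relative dualizing sheaf of $\rho$. We use the following
standard facts on base change and duality (see \cite[\S1]{DM} and \cite{Kl}).
We have $\rho_{T*}\sO_{\cC_T}=\sO_T$. The sheaves $\rho_*\omega$ and
$R^1\rho_*\sO_\cC$ are line bundles whose formation commutes with base
change. For a line bundle $L$ on $\cC_T$ there is an isomorphism, functorial
in $L$,
\begin{equation}\label{duality}
\Hom(R^1\rho_{T*}L,\sO_T)\cong H^0(\cC_T,\omega_T\otimes L^{-1}).
\end{equation}
Shrink $\cV$ so that $\rho_*\omega$ has a generator $\eta$. By
\eqref{duality}, $\eta$ identifies $R^1\rho_*\sO_\cC$ with $\sO_\cV$.

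For a separating node $q$, the divisor $\rho^{-1}(H_q)$ is the sum of two
families of curves over $H_q$ glued along the node: a family $\cT_q$ of
genus zero, with fiber $T_q$ over $0$, and a family $\cT_q'$ of genus one.
\end{say}

\begin{lemm}\label{eta}
On $\cC$ we have $\dv(\eta)=\sum_q\cT_q$, summed over the separating nodes.
Hence, near a smooth point of $C$ lying on $A\in W$, the section $\eta$ is
$\zeta_A$ times a generator of $\omega$.
\end{lemm}

\begin{proof}
The core of any fiber has trivial dualizing sheaf. A generator of that
sheaf, extended by zero over the tails, spans the regular differentials of
the fiber. So the zero set of $\eta$ is the union of the $\cT_q$.

Since $\cT_q$ is flat over $H_q$, we may compute its multiplicity over a
neighborhood of a closed point $v$ with $N_v=\{q\}$. There
$\dv(\eta)=m\cT_q$ for some $m$, and the fiber of $\cT_q$ over $v$ is a
curve $B\cong\PP^1$ containing one node. Thus $\deg\omega|_B=-1$. As
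$\cT_q+\cT_q'=\dv(\zeta_q)$ is principal, we also have
$\cT_q\cdot B=-\cT_q'\cdot B=-1$. Therefore $m=1$.

Near a smooth point of $C$ on $A$, the divisor $\cT_q$ is $(\zeta_q=0)$ if
$q\in P_A$, and is empty otherwise. This gives the second assertion.
\end{proof}

\subsection{The direct image}

\begin{say}\label{complex}
Now let $\cV$ be a smooth chart of $\fD$, with universal divisor
$\cD\subset\cC$. Shrink $\cV$ so that $\rho$ has a section disjoint from
$\cD$, and so that the finite $\cV$-scheme $\cD$ splits as $\coprod_x\cD_x$,
with one piece through each point $x$ of $\cD\cap C$. Each $\cD_x$ is
faithfully flat over $\cV$. Let $A(x)$ be the component of $C$ containing
$x$; the components that arise are exactly the members of $W$. By Lemma
\ref{eta}, after shrinking again, $\eta$ is $\zeta_{A(x)}$ times a generator
of $\omega$ on a neighborhood of $\cD_x$.

Fix $r\ge1$ and put $G=r\cD$. The sheaf $\sP=\rho_*(\sO_\cC(G)|_G)$ is
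locally free of rank $rd$, and its formation commutes with base change. The
sequence $0\to\sO_\cC\to\sO_\cC(G)\to\sO_\cC(G)|_G\to0$ has a connecting
homomorphism
\[
\delta:\sP\lra R^1\rho_*\sO_\cC\cong\sO_\cV .
\]
For every $T\to\cV$, the pullback $\delta_T$ fits in the exact sequence
\[
0\to\sO_T\to\rho_{T*}\sO(G_T)\to\sP_T
\xrightarrow{\ \delta_T\ }R^1\rho_{T*}\sO_{\cC_T}
\to R^1\rho_{T*}\sO(G_T)\to0 .
\]
Evaluation along the chosen section splits the first map. Hence,
functorially in $T$,
\begin{equation}\label{split}
\rho_{T*}\sO(G_T)\cong\sO_T\oplus\ker\delta_T .
\end{equation}
\end{say}

\begin{prop}\label{image}
The image of $\delta$ is $I$. Thus $R^1\rho_*\sO_\cC(r\cD)\cong\sO_\cV/I$.
\end{prop}

\begin{proof}
Let $T\subset\cV$ be a closed subscheme. We have $\delta_T=0$ if and only if
the isomorphism $R^1\rho_{T*}\sO_{\cC_T}\to\sO_T$ given by $\eta_T$ factors
through $R^1\rho_{T*}\sO(G_T)$. By \eqref{duality}, this means that $\eta_T$
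is a section of $\omega_T(-G_T)$, that is, $\eta$ vanishes on $G_T$. On
$r\cD_x$ the section $\eta$ is $\zeta_{A(x)}$ times a generator, and
$r\cD_x$ is faithfully flat over $\cV$. So $\eta$ vanishes on $G_T$ if and
only if every $\zeta_{A(x)}$ vanishes on $T$. Therefore the image of
$\delta$ and $I$ define the same closed subscheme.
\end{proof}

\begin{theo}\label{thm:key}
Let $Y\to\cV$ be a morphism, and suppose that $I\cdot\sO_Y$ is generated by
functions $g_1,\dots,g_\ell$ with $\ell\le d$. After replacing $Y$ by an
open neighborhood of any given point, there are isomorphisms
\[
\rho_{T*}\sO(r\cD_T)\cong\sO_T^{\oplus(rd+1-\ell)}\oplus
\ker\bigl((g_1,\dots,g_\ell):\sO_T^{\oplus\ell}\to\sO_T\bigr),
\]
functorial in the $Y$-scheme $T$.
\end{theo}

\begin{proof}
Over a local ring, two rows of the same length whose entries generate the
same ideal differ by an invertible matrix. Indeed, by Nakayama's lemma some
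entries of each row form a minimal set of generators, column operations
clear the other entries, and two minimal sets of generators differ by an
invertible matrix. By Proposition \ref{image}, it follows that $\sP_Y$ has a
local basis in which $\delta_Y=(g_1,\dots,g_\ell,0,\dots,0)$. Now apply
\eqref{split}.
\end{proof}

\section{Local Equations and Components of $\wMPd$}

\subsection{Proof of Theorem \ref{thm:eq}}\label{pf:eq}

Shrink $\cV$ as in \S3 and \S4. The first assertion is part of Proposition
\ref{principal}.

For a family of maps $u$ in $U$, with $D=(u^*x_0=0)$, there is a unique
isomorphism $u^*\sO_{\Pn}(1)\cong\sO(D)$ taking $u^*x_0$ to $1$. Hence a
lift of a morphism $T\to\cV$ to $U\times_\fD\cV$ is the same as a tuple
\[
s_1,\dots,s_n\in H^0(\cC_T,\sO(\cD_T))
\]
with no common zero on $\cD_T$. The corresponding map is
$[1,s_1,\dots,s_n]$, which is stable because the weighted curve is. Since
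$\cD$ is finite over $\cV$, having no common zero is an open condition
on $T$.

Let $Y\subset\wV$ be a small open neighborhood of any given point. By
Proposition \ref{principal}, the ideal $I\cdot\sO_Y$ is generated by
$\xi=\xi_1\cdots\xi_d$. Theorem \ref{thm:key} with $\ell=1$ gives,
functorially in $T\to Y$,
\begin{equation}\label{normal}
\rho_{T*}\sO(r\cD_T)\cong\sO_T^{\oplus rd}\oplus\ker(\xi:\sO_T\to\sO_T).
\end{equation}
For $r=1$ this says that each $s_e$ amounts to $d$ arbitrary functions on
$T$ and one function $w_e$ with $\xi w_e=0$. These are the asserted
equations. \qed

\subsection{Proof of Theorem \ref{thm:nc}}

The schemes $U\times_\fD Y$ are smooth over $\wMPd$ and cover it. Near a
point of such a chart, let $z_1,\dots,z_m$ be those $\xi_k$ that vanish at
the point. By Theorem \ref{thm:eq}, the functions $(z,w)$ define the
required smooth morphism. The morphism $\wMPd\to\MPd$ is representable, and
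$\MPd$ is Deligne--Mumford when the characteristic is zero or greater than
$d$ \cite{BM}. So the same holds for $\wMPd$.

Let $M_k\subset\wMPd$ be the preimage of $\fE_k$. In a chart it is given by
$\xi_k=0$, so it is smooth over $\fE_k$. The maps with smooth domain lie
over the dense open subset of $Y$ where no $\zeta_q$ vanishes, and there
$\xi$ is invertible. So $\wMPd_0$ is given by $w_1=\cdots=w_n=0$. Thus
$\wMPd$ is the union of the smooth closed substacks
$\wMPd_0,M_1,\dots,M_d$, and the equations show that their connected
components are its irreducible components.

It remains to list them. Maps with smooth domain are parametrized by an open
subset of a vector bundle, with fiber $H^0(C,L)^{\oplus(n+1)}$, over the
irreducible stack of smooth genus one curves $C$ with a line bundle $L$ of
degree $d$. So $\wMPd_0$ is irreducible when it is nonempty.

Let $\Theta_k'$ be the locus of curves with a smooth ghost core and $k$
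irreducible tails. The only cut of such a curve is its full set of nodes.
By Lemma \ref{cuts}(3), the locus $\Theta_k'$ is open in $\Theta_k$ and
meets no other $\Theta_j$, so $\fE_k$ is a $\PP^{k-1}$-bundle over it. This
bundle is dense in $\fE_k$: by transversality and \eqref{divq}, a general
point of $E_S$ lies over a point $v$ with $N_v=S$. As $M_k\to\fE_k$ is
smooth, $M_k$ has a dense open substack that is a $\PP^{k-1}$-bundle over
$\MPd\times_\fM\Theta_k'$.

On this last stack, the degrees of the tails form a locally constant
partition $\mu$ of $d$ into $k$ parts. A map of type $\mu$ is given by a
smooth $k$-pointed curve of genus one, a point $p\in\Pn$, and $k$ maps
$(\PP^1,\infty)\to(\Pn,p)$ of the prescribed degrees. These data form a
nonempty irreducible family. Hence $M_k$ has exactly one component for each
partition of $d$ into $k$ parts. \qed

\subsection{Proof of Theorem \ref{thm:free}}

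Let $T$ be the preimage of $\wMPd_\mu$ in a chart $U\times_\fD Y$, with $Y$
small enough for \eqref{normal} to hold. On $\cC_T$ the pullback of
$\sO_{\Pn}(r)$ is $\sO(r\cD_T)$. By flat base change, the sheaf in the
theorem therefore pulls back to \eqref{normal}. If $\mu=0$, then $T$ is
smooth over $Y$, so $\xi$ is not a zero divisor on $T$ and the sheaf is
$\sO_T^{\oplus rd}$. Otherwise $\xi=0$ on $T$, and the sheaf is
$\sO_T^{\oplus(rd+1)}$. \qed

\subsection{Remarks on the equations and on the characteristic}

\begin{say}
The equations of $\MPd$ itself follow in the same way. Choose
$A_1,\dots,A_\ell\in W$ whose monomials generate $I$. The argument of
\S\ref{pf:eq}, with $Y$ open in $\cV$ and $g_i=\zeta_{A_i}$, identifies
$U\times_\fD Y$ with an open subscheme of
\[
\Bigl(\sum_{i=1}^\ell\zeta_{A_i}w_{i,e}=0,\quad 1\le e\le n\Bigr)
\subset Y\times\bA^{n(d+1)}.
\]
When the core is ghost, we may take the members of $W$ that are not
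separated from the core by another member. This gives the equations of
\cite[\S5.2]{HL}.
\end{say}

\begin{say}
In \cite[\S2.3]{HL} the ambient space is the total space of
$\rho_*\sO(\cD+\cA)^{\oplus n}$, where $\cA$ is a section through the core.
The equations there are $n$ copies of the restriction map
\[
\rho_*\sO(\cD+\cA)\lra\rho_*\bigl(\sO(\cD+\cA)|_\cA\bigr).
\]
This map is locally a row of length $d+1$ with cokernel
$R^1\rho_*\sO(\cD)\cong\sO_\cV/I$, so its entries generate $I$. The change
of basis in the proof of Theorem \ref{thm:key} turns it into
$(\xi_1\cdots\xi_d,0,\dots,0)$ locally on $\wV$. Thus Theorem \ref{thm:eq}
holds in that presentation too.
\end{say}

\begin{say}\label{charp}
Suppose that $\kk$ has characteristic $p$ with $0<p\le d$. Take a stable map
whose domain is a ghost core with a single chain of rational curves
attached. Let the last curve of the chain be attached at $t=\infty$ and map
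onto a line by $t\mapsto t^p$. The translations $t\mapsto t+a$ with $a^p=0$
are infinitesimal automorphisms of this map. The domain lies on no
$\Theta_k$ with $k\ge2$, so the blowup is an isomorphism near it. Hence
$\wMPd$ is not Deligne--Mumford in these characteristics. All the other
assertions above hold for it as an Artin stack.
\end{say}

\end{document}
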